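\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Larger values of $L$-functions for characters of fixed order]{Larger values of Dirichlet $L$-functions for characters of fixed order at $1/2<\sigma\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $g\geq 2$ and $1/2<\sigma<1$. Lamzouri recently found primitive characters of order $g$ and conductor $\asymp x$ with
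$\log|L(\sigma,\chi)|\geq (C_g(\sigma)+o(1))(\log x)^{1-\sigma}(\log\log x)^{-\sigma}$.
His constant tends to $0$ both as $\sigma\to1/2$ and as $g\to\infty$. We obtain a larger constant for every $g$ and $\sigma$, unconditionally. For fixed $g$ it tends to infinity as $\sigma\to 1/2$, at least like $\sqrt{\log(1/(2\sigma-1))}$. For fixed $\sigma$ it has a positive lower bound independent of $g$. For $g=2$ and $\sigma\geq 4/5$ it exceeds the best constant previously obtained under the Generalized Riemann Hypothesis. At $\sigma=1$ we replace his secondary term $-\log(2\log g)$ by a larger one, which exceeds $-1.313$ for all $g$.
\end{abstract}

\maketitle

\section{Introduction}

To the right of the critical line, the largest values in a family of $L$-functions are expected to come from a bias in the coefficients at small primes. Random Euler products predict how strong this bias can be, and the difficulty is to find members of the family that display it.

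Write $\log_j$ for the $j$-th iterate of the logarithm, and put
$$V_\sigma(x)=(\log x)^{1-\sigma}(\log_2x)^{-\sigma}.$$
For fixed $1/2<\sigma<1$, Montgomery \cite{Mo77} showed that $\log|\zeta(\sigma+it)|$ reaches a positive multiple of $V_\sigma(t)$. Bondarenko and Seip \cite{BoSe18} showed that the multiple can be taken to grow like $\sqrt{\log(1/(2\sigma-1))}$ as $\sigma\to1/2$. The analogue of Montgomery's theorem for all characters to a large modulus is due to Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP19}. Ratio sets of characters to a prime modulus are treated in \cite{DKMS26}.

For characters of a fixed order $g$, results of this strength were first obtained under the Generalized Riemann Hypothesis (GRH). Granville and Soundararajan \cite{GrSo03} for $g=2$, and Darbar, David, Lal\'in and Lumley \cite{DDLL24} for $g=3$, found characters of conductor at most $x$ with
\begin{equation}\label{Eq:Old1}
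|L(1,\chi)|\geq e^\gamma\big(\log_2x+\log_3x-\log(2\log g)+o(1)\big).
\end{equation}
Quadratic characters with $\log|L(\sigma,\chi)|\gg V_\sigma(x)$ were found under GRH by Lamzouri \cite{La11} and by Darbar and Maiti \cite{DaMa25}. The best conditional constant that we know of is that of Dong, Yang, Zhao and Zhou \cite[Theorem 1.3]{DYZZ26}, whose theorem concerns prime conductors and also covers small values. We denote this constant by $B^*(\sigma)$ and recall its definition in Section 3.

Lamzouri \cite{La26} recently proved \eqref{Eq:Old1} unconditionally for every $g$, together with
\begin{equation}\label{Eq:Old2}
\log|L(\sigma,\chi)|\geq (C_g(\sigma)+o(1))V_\sigma(x),\qquad
C_g(\sigma)=\frac1{1-\sigma}\Big(\frac{1-1/(2\sigma)}{\log g}\Big)^{1-\sigma}.
\end{equation}
He uses quotients $\psi_q\overline{\psi_r}$ of two characters of prime conductor that agree at all small primes, and the fact that the average of $\psi_q\overline{\psi_r}(n)$ is almost non-negative. Both bounds deteriorate as $g$ grows. Moreover $C_g(\sigma)\to0$ as $\sigma\to1/2$, whereas the true constant is expected to tend to infinity.

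Our aim is to remove each of these defects. We keep Lamzouri's quotients and his positivity argument, and make two changes. First, we replace exact agreement at small primes by a positive semidefinite weight on the pairs $(q,r)$. This weight is the ``pretty good measurement'' kernel, which Alrabiah and Guruswami \cite{AlGu26} used to bound binary codes. We optimize it by balancing bias against entropy, as in \cite{DYZZ26}. Second, we shorten the Dirichlet series for $L(\sigma,\chi)$, which reduces the loss from the pairs $q=r$. The resulting dual sum is controlled by cancellation among root numbers when $g\geq3$, and by the main sum itself when $g=2$.

To state the results, call $R=(R_j)_{j\bmod g}$ a \emph{resonator} if the $R_j$ are positive semidefinite matrices of a common size with $\sum_j\tr R_j^2=1$. With $S(B)=-\tr(B\log B)$, its \emph{gain} and \emph{cost} are
$$a(R)=\sum_{j\bmod g}\tr(R_jR_{j+1}),\qquad c(R)=\sum_{j\bmod g}S(R_j^2)-S\Big(\sum_{j\bmod g}R_j^2\Big).$$
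For $t\geq 0$ put $\Phi_g(t)=\sup_R\,(t\,a(R)-c(R))$, and define
\begin{equation}\label{Eq:DefConst}
\begin{split}
I_g(\sigma)&=\frac{1-\sigma}{\sigma}\int_0^\infty\Phi_g(u^{-\sigma})\,du\qquad(1/2<\sigma<1),\\
A_g&=\log2-1-\int_0^\infty\Big(\Phi_g(1/u)-\frac{\mathbf 1_{u\leq1}}u\Big)du .
\end{split}
\end{equation}
Finally, let $\theta_g(\sigma)$ be the smaller of $1/2$ and
$$\begin{cases}
\max\Big\{\dfrac\sigma2,\ \dfrac{2\sigma-1}{2-\sigma}\Big\}&\text{if } g=2,\\[1em]
\max\Big\{\sigma-\dfrac12+\dfrac{1-\sigma}{4g},\ 1-\dfrac1{2\sigma},\ 4\sigma-3\Big\}&\text{if } g\geq3.
\end{cases}$$
This takes the place of $1-1/(2\sigma)$ in \eqref{Eq:Old2}. It is always at least $1/(8g)$. It equals $1/2$ when $\sigma\geq7/8$, and already when $\sigma\geq4/5$ if $g=2$.

\begin{thm}\label{Thm:Strip}
Fix $g\geq2$ and $1/2<\sigma<1$. For all large $x$, some primitive character $\chi$ of order $g$ and conductor in $[x/4,x]$ satisfies
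$$\re L(\sigma,\chi)\geq\exp\big((B_g(\sigma)+o(1))V_\sigma(x)\big),\qquad
B_g(\sigma)=\frac{\theta_g(\sigma)^{1-\sigma}I_g(\sigma)^\sigma}{1-\sigma}.$$
The constant has the following properties.
\begin{enumerate}
\item[(a)] $B_g(\sigma)>C_g(\sigma)$ for all $g$ and $\sigma$.
\item[(b)] $\inf_gB_g(\sigma)>0$. In fact, for every $g$,
$$I_g(\sigma)\geq\int_0^\infty\Big(\frac{\sinh^3u}{u\cosh2u}\Big)^{1/\sigma-1}\frac{\sinh u}{\cosh^2u}\,du.$$
\item[(c)] $B_g(\sigma)\geq(b_g+o(1))\sqrt{\log(1/(2\sigma-1))}$ as $\sigma\to1/2$, where $b_2=1$ and $b_g=1/(2\sqrt g)$ for $g\geq3$.
\item[(d)] $B_2(\sigma)>B^*(\sigma)$ for $\sigma\geq4/5$, and $B_2(\sigma)>B^*(\sigma)/\sqrt2$ for all $\sigma$.
\end{enumerate}
\end{thm}

Under GRH, our proof allows $1/2$ in place of $\theta_g(\sigma)$ for all $g$ and $\sigma$. The same is true unconditionally if we permit a vertical shift that grows arbitrarily slowly.

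\begin{thm}\label{Thm:Shift}
Fix $g\geq2$ and $1/2<\sigma<1$, and let $T(x)\to\infty$. For all large $x$, some primitive character $\chi$ of order $g$ and conductor in $[x/4,x]$ satisfies
$$\max_{|t|\leq T(x)}\re L(\sigma+it,\chi)\geq\exp\bigg(\Big(\frac{2^{\sigma-1}I_g(\sigma)^\sigma}{1-\sigma}+o(1)\Big)V_\sigma(x)\bigg).$$
\end{thm}

At $\sigma=1$ we obtain a secondary term that is bounded below independently of the order.

\begin{thm}\label{Thm:One}
Fix $g\geq2$. For all large $x$, some primitive character $\chi$ of order $g$ and conductor in $[x/4,x]$ satisfies
$$\re L(1,\chi)\geq e^\gamma\big(\log_2x+\log_3x-A_g+o(1)\big).$$
We have $A_g<\min\{\log(2\log g),\,1.313\}$ for every $g$. Moreover $A_2<0.206$, $A_3<0.71$ and $A_4<0.9$.
\end{thm}

For comparison, $\log(2\log g)$ equals $0.326\ldots$, $0.787\ldots$ and $1.019\ldots$ for $g=2,3,4$.

These results fall short of the conjectured maxima. For $g=2$ the random model predicts $0.8187\ldots$ in place of $-A_2$ (see \cite{GrSo03}), and a constant of order $(2\sigma-1)^{-1/2}$ as $\sigma\to1/2$ (see \cite[Section 6]{DFW26}). We prove neither prediction. One loss is that we compare only about $\sqrt x$ characters $\psi_q$. Another is of the same nature as the gap between the Gilbert--Varshamov bound and the known upper bounds for codes.

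\section{Proof of the lower bounds in Theorems \ref{Thm:Strip}, \ref{Thm:Shift} and \ref{Thm:One}}

Throughout, $g\geq 2$ and $1/2<\sigma\leq1$ are fixed, $\ep>0$ is small and fixed, and implied constants may depend on all fixed parameters. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt or Euclidean norm.

Fix a smooth non-increasing function $w$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$P_N(\chi)=\sum_{n\geq 1}\frac{\chi(n)}{n^\sigma}w\Big(\frac nN\Big).$$

\begin{lem}\label{Lem:Approx}
Let $\chi$ be an even primitive character of conductor $Q\in[x/4,x]$, with root number $\omega(\chi)=\tau(\chi)/\sqrt Q$, and let $1\leq N\leq x$.
\begin{enumerate}
\item[(i)] We have $L(\sigma,\chi)=P_N(\chi)+O(N^{-\sigma}\sqrt x\log x)$.
\item[(ii)] Let $\sigma<1$, $H=x^{1+\ep}/N$ and $\mu=1/2-\sigma+1/\log x$. There are functions $f_h(t)\ll(\log x)/(1+t^2)$, independent of $\chi$ and $Q$, such that
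$$L(\sigma,\chi)=P_N(\chi)+\omega(\chi)x^{\frac12-\sigma}\sum_{h\leq H}\frac{\overline\chi(h)}{h^{1-\sigma}}\int_{\mathbb R}f_h(t)\Big(\frac Qx\Big)^{\mu-it}dt+O\Big(\frac1x\Big).$$
\item[(iii)] If $L(s,\chi)\neq0$ for $\re s\geq\sigma-\ep$, $|\im s|\leq x^\ep$, and if $N=x^\ep$, then $L(\sigma,\chi)=P_N(\chi)+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the P\'olya--Vinogradov inequality after partial summation.

The Mellin transform $\tilde w$ decays rapidly in vertical strips, and its only pole is a simple pole at $0$ with residue $1$. Hence, for any $A>0$,
\begin{equation}\label{Eq:Mellin}
L(\sigma,\chi)=P_N(\chi)-\frac1{2\pi i}\int_{(-A)}L(\sigma+z,\chi)N^z\tilde w(z)\,dz.
\end{equation}
For (ii), take $A$ large and insert the functional equation
$$L(s,\chi)=\omega(\chi)Q^{1/2-s}G(s)L(1-s,\overline\chi),\qquad G(s)=\pi^{s-1/2}\frac{\Gamma((1-s)/2)}{\Gamma(s/2)}.$$
Expand $L(1-\sigma-z,\overline\chi)$ as a sum over $h$. The terms $h>H$ contribute $O(Hx^{-\ep A})=O(1/x)$. For $h\leq H$ we move to the line $z=-1/\log x+it$, crossing no pole. This gives (ii) with
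$f_h(t)=-(2\pi)^{-1}\tilde w(z)G(\sigma+z)(Nh/x)^z$.

For (iii), take $A=\ep/2$. By the Borel--Carath\'eodory and three circles theorems, as in \cite[Theorem 14.2]{Ti86}, the hypothesis gives $\log L(\sigma+z,\chi)=o(\log x)$ on the part $|\im z|\leq x^\ep/2$ of this line. That part contributes $O(N^{-\ep/2}x^{o(1)})$ to \eqref{Eq:Mellin}. The rest is negligible by the decay of $\tilde w$.
\end{proof}

We now describe the family, which is essentially that of \cite{La17,La26}. Let $\p$ be the set of primes $q\equiv1\pmod{2g}$ in $(\sqrt x/2,\sqrt x]$, and let $M=|\p|\asymp\sqrt x/\log x$. For each $q\in\p$ choose a prime $\fq$ of $k=\mathbb Q(e^{2\pi i/g})$ above $q$, and let $\psi_q(n)=(n/\fq)_g$ be the power residue symbol. This is an even character of order $g$ modulo $q$. For distinct $q,r\in\p$, the character
$$\chi_{q,r}=\psi_q\overline{\psi_r}$$
is even and primitive, has order $g$, and has conductor $qr\in[x/4,x]$.

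If $g=2$, every root number $\omega(\chi_{q,r})$ equals $1$. For $g\geq3$ the root numbers cancel. In the cubic case such cancellation was exploited by Baier and Young \cite{BaYo10}. The proof below follows the usual method for bilinear sums of residue symbols, as in \cite{FIMR13}.

\begin{lem}\label{Lem:Root}
Let $g\geq3$. Let $W$ be the matrix indexed by $\p$ with zero diagonal and with $W(q,r)=\omega(\chi_{q,r})$ for $q\neq r$. Then $\|W\|\ll x^{1/2-1/(4g)+\ep}$.
\end{lem}

\begin{proof}
We have $\omega(\chi_{q,r})=\omega(\psi_q)\omega(\overline{\psi_r})\psi_q(r)\overline{\psi_r}(q)$. Thus $W$ has the same norm as the matrix $(\lambda_r(\fq))_{q,r}$, where
$$\lambda_r(\fa)=\Big(\frac r\fa\Big)_g\overline{\psi_r}(\mathrm N\fa)$$
for ideals $\fa$ of $k$ coprime to $gr$, and $\lambda_r(\fa)=0$ otherwise. The extension $k(r^{1/g})/k$ is unramified outside $gr$ and tamely ramified above $r$. By Artin reciprocity, $\lambda_r$ is therefore a ray class character modulo $mr$, where $m$ is a power of $g$ depending only on $g$.

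We claim that $\lambda_r\overline{\lambda_{r'}}$ is non-principal when $r\neq r'$. Complex conjugation of ideals preserves norms and conjugates $(r/\fa)_g$, so that
$$\lambda_r(\fa)\overline{\lambda_r(\overline\fa)}=\Big(\frac r\fa\Big)_g^2.$$
If the claim failed, $(r/r')^2$ would be a $g$-th power modulo all but finitely many primes of $k$, and hence a $g$-th power in $k$. This is impossible, because its valuation at a prime above $r$ is $2$ and $g\geq3$.

The modulus $mrr'$ has norm $O(x^{\phi(g)})$. Put $X=x^{g/2}$. Mellin inversion, and the convexity bound for Hecke $L$-functions just to the right of $\re s=0$, give
$$\sum_\fa\lambda_r\overline{\lambda_{r'}}(\fa)e^{-\mathrm N\fa/X}\ll x^{\phi(g)/2+\ep}\qquad(r\neq r').$$
For $r=r'$ the sum is $O(X)$. Since $\phi(g)+1\leq g$, it follows that
$$\sum_{\mathrm N\fa\leq X}\Big|\sum_{r\in\p}b_r\lambda_r(\fa)\Big|^2\ll x^{g/2+\ep}\sum_{r\in\p}|b_r|^2$$
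for all complex numbers $b_r$.

Let $(u_q)$ be a unit vector. The $g$-th power of $\sum_qu_q\lambda_r(\fq)$ has the form $\sum_{\mathrm N\fa\leq X}d_\fa\lambda_r(\fa)$ with $\sum|d_\fa|^2\leq g!$. H\"older's inequality and the dual of the last display now give
$$\sum_{r\in\p}\Big|\sum_{q\in\p}u_q\lambda_r(\fq)\Big|^2\ll M^{1-1/g}\big(x^{g/2+\ep}\big)^{1/g}\ll x^{1-1/(2g)+\ep}.\qedhere$$
\end{proof}

Next we choose a resonator at each small prime. For $0\leq v\leq1$ put
$$c_g(v)=\inf\{c(R):a(R)\geq v\}.$$
The scalar resonators $(1,0,\ldots,0)$ and $(g^{-1/2},\ldots,g^{-1/2})$ will be called \emph{trivial} and \emph{flat}. They have $(a,c)=(0,0)$ and $(a,c)=(1,\log g)$ respectively. The gain and cost of $(\sqrt\lambda R_j\oplus\sqrt{1-\lambda}R_j')_j$ are affine in $\lambda\in[0,1]$, so $c_g$ is convex.

We also have $c(R)\geq a(R)^2/2$. To see this, let $\rho$ be the block matrix $(R_iR_j)_{i,j}$ and let $\overline\rho$ be its block diagonal part. The non-zero eigenvalues of $\rho$ are those of $\sum_j R_j^2$. Hence $c(R)=S(\overline\rho)-S(\rho)$, which is the relative entropy of $\rho$ with respect to $\overline\rho$. By the quantum Pinsker inequality (see \cite[Chapter 5]{Wa18}), this is at least half the square of the trace norm of $\rho-\overline\rho$. Pairing with the cyclic block shift shows that this trace norm is at least $a(R)$.

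The right derivative $c_g'$ is therefore non-decreasing, with $c_g'(v)\geq v/2$ and $\int_0^1c_g'\leq\log g$. Moreover
$$\Phi_g(t)=\sup_v\,(tv-c_g(v))=\int_0^1\max\{t-c_g'(v),0\}\,dv.$$
Inserting this in \eqref{Eq:DefConst} and integrating first over $u$, we find
\begin{equation}\label{Eq:Slopes}
I_g(\sigma)=\int_0^1c_g'(v)^{1-1/\sigma}dv,\qquad A_g=\log2+\int_0^1\log c_g'(v)\,dv.
\end{equation}
Both integrals converge absolutely. We put $I_g(1)=1$, and for $\beta>0$ we define
$$\M(\beta)=\begin{cases}
e^\gamma\big(\log_2x+\log_3x+\log(2\beta)-A_g\big)&\text{if }\sigma=1,\\[.5em]
\exp\Big(\dfrac{\beta^{1-\sigma}I_g(\sigma)^\sigma}{1-\sigma}V_\sigma(x)\Big)&\text{if }\sigma<1.
\end{cases}$$

\begin{lem}\label{Lem:Profile}
Fix $0<\beta_0<\beta_1$. There are a constant $C$ and a finite set of resonators with the following property. For large $x$, we can attach a member $R^{(p)}$ of this set to each prime $p\leq Y=C\log x\log_2x$ so that
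$$\sum_{p\leq Y}c(R^{(p)})\leq\beta_1\log x\qquad\text{and}\qquad\sum_{n\geq1}\frac{\alpha(n)}{n^\sigma}\geq\M(\beta_0).$$
Here $\alpha$ is the multiplicative function with $\alpha(p^m)=\sum_j\tr(R_j^{(p)}R_{j+m}^{(p)})\in[0,1]$ for $p\leq Y$, and $\alpha(p^m)=0$ for $p>Y$.
\end{lem}

\begin{proof}
Choose $b\in(\beta_0,\beta_1)$ and put $U(v)=b\,I_g(\sigma)^{-1}c_g'(v)^{-1/\sigma}$. Let $f(u)$ be the length of the interval $\{v\in(0,1):U(v)>u\}$. Then $f$ is non-increasing and tends to $0$ at infinity. By Fubini's theorem and \eqref{Eq:Slopes},
$$\int_0^\infty\int_0^{f(u)}c_g'(v)\,dv\,du=\int_0^1c_g'(v)U(v)\,dv=b,$$
and
\begin{equation}\label{Eq:Gain}
\begin{aligned}
\int_0^\infty\frac{f(u)}{u^\sigma}\,du&=\int_0^1\frac{U(v)^{1-\sigma}}{1-\sigma}\,dv=\frac{b^{1-\sigma}I_g(\sigma)^\sigma}{1-\sigma}&&\text{if }\sigma<1,\\
\int_0^\infty\frac{f(u)-\mathbf 1_{u\leq1}}u\,du&=\int_0^1\log U(v)\,dv=\log(2b)-A_g&&\text{if }\sigma=1.
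\end{aligned}
\end{equation}

Take $u_0>0$ with $u_0\log g<\beta_1-b$, and let $R(u)$ be flat for $u\leq u_0$. For $u>u_0$, round $f(u)$ down to an element $v$ of $\{0,1/m,\ldots,1-1/m\}$. Let $R(u)$ be a resonator, depending only on $v$, with gain at least $v$ and cost close to $c_g(v)$. We take it to be trivial if $v=0$.

Fix $m$ large. By dominated convergence, the left sides of \eqref{Eq:Gain} with $a(R(u))$ in place of $f(u)$ exceed the right sides with $\beta_0$ in place of $b$. The step function $R(u)$ is trivial beyond some point $C$. If the costs are chosen close enough to their infima, then $\int_0^Cc(R(u))\,du<\beta_1$.

Put $y=\log x\log_2x$ and $R^{(p)}=R(p/y)$. As $y/\log y\sim\log x$, the prime number theorem gives the bound for the total cost. Furthermore,
$$\sum_{n\geq1}\frac{\alpha(n)}{n^\sigma}\geq\prod_{p\leq u_0y}\Big(1-\frac1{p^\sigma}\Big)^{-1}\prod_{u_0y<p\leq Cy}\Big(1+\frac{a(R^{(p)})}{p^\sigma}\Big).$$
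By the prime number theorem again, the right side equals
$$\exp\bigg(\Big(\int_0^C\frac{a(R(u))}{u^\sigma}du+o(1)\Big)V_\sigma(x)\bigg)$$
if $\sigma<1$, and
$$e^\gamma\Big(\log y+\log u_0+\int_{u_0}^C\frac{a(R(u))}u\,du+o(1)\Big)$$
if $\sigma=1$. In both cases it exceeds $\M(\beta_0)$ for large $x$.
\end{proof}

The next lemma supplies the weight. We use the kernel of \cite{AlGu26}, applied after a truncation that makes its trace a negative power of $x$. We need to bound its correlations at composite integers as well as at primes. Put
$$Z=\exp\big((\log x)^{3/4-\sigma/2}\big),$$
and note that $1-\sigma<3/4-\sigma/2<1/2$.

\begin{lem}\label{Lem:Kernel}
Fix $0<\beta_0<\beta$. For large $x$ there is a real positive semidefinite matrix $K=(K(q,r))_{q,r\in\p}$ with non-negative entries, with row sums at most $1/M$, and with $\tr K\leq x^{\beta-1/2}$, such that the numbers
$$\widehat K(n)=\sum_{q,r\in\p}K(q,r)\psi_q(n)\overline{\psi_r(n)}\geq0$$
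satisfy $\sum_{n\leq Z}\widehat K(n)n^{-\sigma}\geq\M(\beta_0)-o(1)$.
\end{lem}

\begin{proof}
Choose $\beta_1>\beta_0$ and $\eta>0$ with $\beta_1+2\eta<\beta$, and apply Lemma \ref{Lem:Profile}. For $\bj=(j_p)_{p\leq Y}$ in $\mathcal G=(\mathbb Z/g\mathbb Z)^{\pi(Y)}$, put $R_\bj=\bigotimes_pR^{(p)}_{j_p}$. Let $V$ be the block column $(R_\bj)_{\bj\in\mathcal G}$, and let $D=\operatorname{diag}(R_\bj^2)$ be the block diagonal part of $VV^*$. Both $D$ and $V^*V$ are tensor products of matrices of trace $1$, and so
$$S(D)-S(V^*V)=\sum_{p\leq Y}c(R^{(p)})\leq\beta_1\log x.$$

We first truncate $V$. Let $\Pi_1$ be the spectral projection of $D$ onto its eigenvalues $\geq e^{-S(D)}x^{-\eta}$. It is block diagonal, and its rank is at most $e^{S(D)}x^\eta$. Let $\Pi_2$ be the spectral projection of $V^*V$ onto its eigenvalues $\leq e^{-S(V^*V)}x^\eta$.

The eigenvalues of $D$ are the masses of a product probability measure. Under this measure, minus the logarithm of the eigenvalue has mean $S(D)$, and it is a sum of $\pi(Y)\ll\log x$ independent and uniformly bounded random variables. The analogous statement holds for $V^*V$. By Hoeffding's inequality there is a fixed $\delta>0$ such that
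$$\|(1-\Pi_1)V\|_2^2=\tr((1-\Pi_1)D)\leq x^{-2\delta},\qquad\|V(1-\Pi_2)\|_2^2\leq x^{-2\delta}.$$
Put $V'=\Pi_1V\Pi_2$ and $\rho=V'V'^*$. Then
\begin{equation}\label{Eq:Trunc}
\|V-V'\|_2\leq2x^{-\delta},\qquad\tr\rho\leq1,\qquad\|\rho\|\rank\Pi_1\leq x^{\beta_1+2\eta}.
\end{equation}
Since $\rho\preceq\Pi_1VV^*\Pi_1$, the block diagonal part of $\rho$ is $\preceq\Pi_1D\Pi_1\preceq D$.

We now define $K$. For a character $\xi$ of $\mathcal G$, let $U_\xi$ be the block diagonal unitary matrix that multiplies the block $\bj$ by $\xi(\bj)$. It commutes with $\Pi_1$. Each $q\in\p$ defines a character $\bj\mapsto\prod_p\psi_q(p)^{j_p}$, and we write $U_q$ for the corresponding matrix. Put
$$\rho_q=U_q\rho U_q^*,\qquad\Sigma=\frac1M\sum_{q\in\p}\rho_q,\qquad E_q=\frac1M\Sigma^{-1/4}\rho_q\Sigma^{-1/4},$$
and let $K(q,r)=\tr(E_qE_r)$. Negative powers of $\Sigma$ are taken on its range, which contains the range of each $\rho_q$ and lies in that of $\Pi_1$.

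As $K$ is the Gram matrix of the positive semidefinite matrices $E_q$, it is positive semidefinite and has non-negative entries. Since $\sum_rE_r=\Sigma^{1/2}$, each row sum equals $M^{-1}\tr\rho\leq1/M$. By \eqref{Eq:Trunc},
$$\tr K\leq\frac{\|\rho\|}{M^2}\sum_{q\in\p}\tr(\Sigma^{-1/2}\rho_q\Sigma^{-1/2})=\frac{\|\rho\|\rank\Sigma}M\leq x^{\beta-1/2}.$$

It remains to bound $\widehat K(n)$ from below. Suppose that all prime factors of $n$ are at most $Y$, and let $\bn\in\mathcal G$ be its vector of exponents. Let $J$ be the unitary matrix whose $(\bj+\bn,\bj)$ blocks are the identity and whose other blocks vanish. Then $U_\xi JU_\xi^*=\xi(\bn)J$. For positive semidefinite $B$ put
$$F(B)=\tr(B^{1/2}JB^{1/2}J^*)=\|B^{1/4}JB^{1/4}\|_2^2.$$
The Wigner--Yanase--Lieb theorem \cite[Theorem 1]{Li73} states that this function of $B$ is concave, whatever the matrix $J$. It is monotone, because the square root is operator monotone. It is also invariant under $B\mapsto U_\xi BU_\xi^*$.

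The average of $U_\xi\Sigma U_\xi^*$ over all $\xi$ is the block diagonal part of $\Sigma$, which is also that of $\rho$. Therefore
$$F(\Sigma)\leq F(D)=\sum_{\bj\in\mathcal G}\tr(R_{\bj+\bn}R_\bj)=\alpha(n).$$
Let $X_1=\sum_q\overline{\psi_q(n)}E_q$ and $X_2=\Sigma^{1/4}J\Sigma^{1/4}$. Since $\tr(\rho_qJ^*)=\psi_q(n)\tr(\rho J^*)$, we obtain from \eqref{Eq:Trunc} that
$$\tr(X_1X_2^*)=\tr(\rho J^*)=\tr(VV^*J^*)+O(x^{-\delta})=\alpha(n)+O(x^{-\delta}).$$
Consequently
$$\widehat K(n)=\|X_1\|_2^2\geq2\re\tr(X_1X_2^*)-\|X_2\|_2^2\geq\alpha(n)-O(x^{-\delta}).$$
This also holds when $n$ has a prime factor above $Y$, since then $\alpha(n)=0$.

Finally, $Zx^{-\delta}=o(1)$, and Rankin's trick gives
$$\sum_{n>Z}\frac{\alpha(n)}{n^\sigma}\leq\exp\bigg(-\frac{\log Z}{\log Y}+O\Big(\sum_{p\leq Y}\frac1{p^\sigma}\Big)\bigg)=o(1),$$
because the sum over $p$ is at most $(\log x)^{1-\sigma+o(1)}$. The lemma now follows from Lemma \ref{Lem:Profile}.
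\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{Thm:Strip} and \ref{Thm:One}]
Fix $0<\beta_0<\beta<\theta_g(\sigma)$, noting that $\theta_g(1)=1/2$. We shall find $q\neq r$ such that $\re L(\sigma,\chi_{q,r})$ is at least $\M(\beta_0)-o(1)$ if $\sigma=1$, and at least $(1-o(1))\M(\beta_0)$ if $\sigma<1$. This suffices, since $\beta_0$ may be arbitrarily close to $\theta_g(\sigma)$.

Take $K$ from Lemma \ref{Lem:Kernel}, and write
$$\E F(\chi)=\sum_{q\neq r}K(q,r)F(\chi_{q,r}).$$
The weights are non-negative and have total mass at most $1$. Thus a positive lower bound for $\re\E F(\chi)$ is also a lower bound for some $\re F(\chi_{q,r})$. The number $\E\chi(n)$ is real and is at least $\widehat K(n)-\tr K$. Hence, for $Z\leq N\leq x$,
\begin{equation}\label{Eq:Main}
\E P_N(\chi)\geq\M(\beta_0)-o(1)-O\big(x^{\beta-1/2}N^{1-\sigma}\log x\big).
\end{equation}
By the definition of $\theta_g(\sigma)$, one of the following four cases applies. The first covers $\sigma=1$, so in the others we assume that $\sigma<1$.

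\medskip
\emph{Case 1: $\beta<1-1/(2\sigma)$.} This is the range of \cite{La26}. Take $N=x^{1/(2\sigma)+\ep}$. The error terms in Lemma \ref{Lem:Approx}(i) and in \eqref{Eq:Main} are then both $o(1)$.

\medskip
\emph{Case 2: $g\geq3$ and $\beta<\sigma-1/2+(1-\sigma)/(4g)$.} Take $N=x^{1-1/(4g)}$, so that $x^{\beta-1/2}N^{1-\sigma}$ is a fixed negative power of $x$. Write $K=\sum_ie_ie_i^{\mathsf T}$ with real vectors $e_i$ satisfying $\sum_i\|e_i\|_2^2=\tr K$. Applying the definition of $\|W\|$ to each term, we get
$$\sum_{q\neq r}K(q,r)\omega(\chi_{q,r})u_qv_r\ll\|W\|\tr K$$
whenever $u_q,v_r\ll1$.

For fixed $h$ and $t$, the quantity $\overline{\chi_{q,r}}(h)(qr/x)^{\mu-it}$ has the form $u_qv_r$. By Lemma \ref{Lem:Root}, the dual sum in Lemma \ref{Lem:Approx}(ii) therefore contributes
$$\ll\|W\|\,(\tr K)\,x^{1/2-\sigma}H^\sigma\log x\ll x^{\beta-1/2+3\ep}N^{1-\sigma}=o(1)$$
to $\E L(\sigma,\chi)$. We conclude by \eqref{Eq:Main}.

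\medskip
\emph{Case 3: $g=2$ and $\beta<\sigma/2$.} Take $N=x^{1/2+2\ep}$, so that $H=x^{1/2-\ep}$ and $N^{1-\sigma}\tr K=o(1)$. For $u,v\in\mathbb C^\p$ define
$$[u,v]_n=\sum_{q,r\in\p}K(q,r)\psi_q(n)\psi_r(n)u_q\overline{v_r},\qquad
\mathcal D(u)=\sum_{n\geq 1}\frac{[u,u]_n}{n^\sigma}w\Big(\frac nN\Big).$$
Each form $[\cdot,\cdot]_n$ is positive semidefinite, so $\mathcal D^{1/2}$ is a seminorm. Let $\mathcal D^*$ be the maximum of $\mathcal D$ on $[0,1]^\p$, attained at a vector $z$. Testing the constant vector $1$ shows that $\mathcal D^*\geq\M(\beta_0)-o(1)$. If $|u_q|\leq2$ for all $q$, then splitting $\re u$ and $\im u$ into positive and negative parts gives $\mathcal D(u)\leq64\mathcal D^*$.

We now average Lemma \ref{Lem:Approx}(ii) over $q\neq r$ with the weights $K(q,r)z_qz_r$. These are again non-negative, with total mass at most $1$. The sum $P_N$ contributes $\mathcal D^*+o(1)$.

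In the dual sum all root numbers equal $1$. For fixed $t$ put $u_q=z_q(q/\sqrt x)^{\mu-it}$, so that $|u_q|\leq 2$. The average of $\chi_{q,r}(h)(qr/x)^{\mu-it}$ is then $[u,\overline u]_h+O(\tr K)$. For $h\leq H$ we have $w(h/N)=1$ and
$$x^{1/2-\sigma}h^{\sigma-1}\leq x^{-\ep(2\sigma-1)}h^{-\sigma}.$$
By the Cauchy--Schwarz inequality,
$$\sum_{h\leq H}\frac{|[u,\overline u]_h|}{h^\sigma}\leq\mathcal D(u)^{1/2}\mathcal D(\overline u)^{1/2}\leq64\mathcal D^*.$$
Thus the dual sum contributes $O(x^{-\ep(2\sigma-1)}\mathcal D^*\log x)$. The weighted sum of the values $L(\sigma,\chi_{q,r})$ is therefore $(1+o(1))\mathcal D^*$, which suffices.

\medskip
\emph{Case 4: $\beta<\min\{1/2,1-\kappa\}$, where either $g=2$ and $\kappa=3(1-\sigma)/(2-\sigma)$, or $\sigma>4/5$ and $\kappa=4(1-\sigma)$.} The restriction $\sigma>4/5$ loses nothing, since $4\sigma-3<1-1/(2\sigma)$ for $1/2<\sigma\leq4/5$.

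Let $\mathcal N(\sigma_0,T,\chi)$ count the zeros of $L(s,\chi)$ with $\re s\geq\sigma_0$ and $|\im s|\leq T$. Heath-Brown \cite[Theorem 3]{HB95} proved that its sum over the real primitive characters of conductor at most $x$ is
$$\ll(xT)^\ep x^{3(1-\sigma_0)/(2-\sigma_0)}T^{(3-2\sigma_0)/(2-\sigma_0)}\qquad(1/2<\sigma_0\leq1).$$
Jutila \cite[Theorem 1]{Ju77} proved that its sum over all primitive characters of conductor at most $x$ is
$$\ll(x^2T)^{(2+\ep)(1-\sigma_0)}\qquad(4/5\leq\sigma_0\leq1).$$
Let $\mathcal E$ be the set of pairs $q\neq r$ for which $\chi_{q,r}$ fails the hypothesis of Lemma \ref{Lem:Approx}(iii). These estimates give $|\mathcal E|\ll x^{\kappa+O(\ep)}$.

The bound on the row sums gives $\|K\|\leq1/M$, so $\|K\|_2^2\leq M^{-1}\tr K$. Hence
$$\sum_{(q,r)\in\mathcal E}K(q,r)\leq|\mathcal E|^{1/2}\|K\|_2\ll x^{(\kappa+\beta-1)/2+O(\ep)}.$$
Take $N=x^\ep$. Since $|P_N(\chi)|\leq2x^\ep$, deleting the pairs in $\mathcal E$ changes the left side of \eqref{Eq:Main} by $o(1)$. The error term there is $o(1)$ because $\beta<1/2$. For all remaining pairs we have $L(\sigma,\chi)=P_N(\chi)+o(1)$, and the proof is complete.

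Under GRH the set $\mathcal E$ is empty, so this last argument then applies to every $\beta<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Shift}]
Fix $0<\beta_0<\beta<1/2$, put $\eta=1/2-\beta$, and define $K$ and $\E$ as above. Let $\nu$ be the Gaussian probability measure with density proportional to $x^{-\eta t^2/4}$. Then
$$\int_{\mathbb R}L(\sigma+it,\chi)\,d\nu(t)=\sum_{n\geq1}\frac{\chi(n)}{n^\sigma}w_n,\qquad w_n=\exp\Big(-\frac{(\log n)^2}{\eta\log x}\Big).$$
Indeed, this holds for $\re\sigma>1$, and both sides are entire in $\sigma$.

We have $w_n=1-o(1)$ for $n\leq Z$, and $\sum_nw_nn^{-\sigma}\ll x^{\eta/16}\log x$. As $\tr K\leq x^{-\eta}$, the argument for \eqref{Eq:Main} shows that the average $\E$ of the right side is at least $(1-o(1))\M(\beta_0)$.

By the P\'olya--Vinogradov inequality, $L(\sigma+it,\chi)\ll(1+|t|)\sqrt x\log x$. The range $|t|>2/\sqrt\eta$ therefore contributes $o(1)$ to the integral. Since $T(x)\geq2/\sqrt\eta$ for large $x$, and $\beta_0<1/2$ is arbitrary, the theorem follows.
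\end{proof}

\section{Proof of the estimates for the constants}

Suppose that $c$ is convex on $[0,1)$, with $c(0)=0$ and $c\geq c_g$. Then $\Phi_g(t)\geq\int_0^1\max\{t-c'(v),0\}\,dv$, and the computation that gave \eqref{Eq:Slopes} yields
\begin{equation}\label{Eq:Majorant}
I_g(\sigma)\geq\int_0^1c'(v)^{1-1/\sigma}dv,\qquad A_g\leq\log2+\int_0^1\log c'(v)\,dv.
\end{equation}
Note that the cost of a scalar resonator is the entropy of the probability vector $(R_j^2)$.

\subsection*{Comparison with \eqref{Eq:Old1} and \eqref{Eq:Old2}}
The trivial and flat resonators give $\Phi_g(t)\geq\max\{t-\log g,0\}$. This is strict for $0<t\leq\log g$. Indeed, for small $s>0$ the resonator $(\sqrt{1-s^2},s,0,\ldots,0)$ has gain $\gg s$ and cost $O(s^2\log(1/s))$. Hence
$$I_g(\sigma)>(\log g)^{1-1/\sigma},\qquad A_g<\log(2\log g).$$
We also have $\theta_g(\sigma)\geq1-1/(2\sigma)$, where for $g=2$ we use $\sigma/2\geq1-1/(2\sigma)$. This proves Theorem \ref{Thm:Strip}(a).

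\subsection*{Orders $2$, $3$ and $4$}
For $g=2$ we follow \cite[Section 3.1]{DYZZ26} and take the scalars $R_0^2,R_1^2=(1\pm\tanh u)/2$ with $u>0$. The gain is $v=1/\cosh u$ and the cost is $c=\log(2\cosh u)-u\tanh u$. Thus $c'(v)=u/\sinh u$, which increases with $v$. By \cite[Sections 1.6 and 1.8]{DYZZ26},
\begin{equation}\label{Eq:Bin}
\log2+\int_0^1\log\frac u{\sinh u}\,dv=-\gamma-2\log\frac{2\Gamma(3/4)}{\Gamma(1/4)}=0.20597\ldots.
\end{equation}
Hence $A_2<0.206$.

If $(R_0,R_1)$ is a resonator for $g=2$, then
$$(R_0\otimes R_0,\ R_0\otimes R_1,\ R_1\otimes R_1,\ R_1\otimes R_0)$$
is a resonator for $g=4$ with the same gain and twice the cost. Hence $A_4\leq A_2+\log2<0.9$.

For $g=3$, the resonator $(1,s,s)/\sqrt{1+2s^2}$ has gain and cost
$$v=\frac{2s+s^2}{1+2s^2},\qquad c=\log(1+2s^2)-\frac{4s^2\log s}{1+2s^2}.$$
To five decimal places, these take the following values.
$$\begin{array}{c|ccccc}
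s&0.01&0.05&0.1&0.2&1\\ \hline
v&0.02010&0.10199&0.20588&0.40741&1\\
c&0.00204&0.03480&0.11010&0.31540&1.09861
\end{array}$$
The polygon through the origin and these five points $(v,c)$ is convex, and it lies above $c_3$. For this polygon $\int_0^1\log c'(v)\,dv=0.014\ldots$, so $A_3<0.71$.

\subsection*{Bounds for all orders}
Let $(\pi_n)_{n\in\mathbb Z}$ be a probability distribution, and put $R_j=(\sum_{n\equiv j\bmod g}\pi_n)^{1/2}$. By the Cauchy--Schwarz inequality, the gain of $R$ is at least $v=\sum_n\sqrt{\pi_n\pi_{n+1}}$. Its cost is at most the entropy $c$ of $(\pi_n)$. The choice $\pi_n=e^{-2u|n|}\tanh u$ gives
$$v=\frac1{\cosh u},\qquad c=\log\coth u+\frac{2u}{\sinh2u},$$
and hence
$$c'(v)=\frac{u\cosh2u}{\sinh^3u}=\frac u{\sinh u}\cdot\frac{2-v^2}{1-v^2}.$$
This increases with $v$, so \eqref{Eq:Majorant} proves Theorem \ref{Thm:Strip}(b). Moreover
$$\int_0^1\log\frac{2-v^2}{1-v^2}\,dv=2\sqrt2\log(1+\sqrt2)-2\log2=1.10660\ldots.$$
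Together with \eqref{Eq:Bin}, this gives $A_g<1.313$ and completes the proof of Theorem \ref{Thm:One}. The exact value of this bound is $\log2-C_{\mathbb Z}$, where $C_{\mathbb Z}$ is the constant that arises in \cite[Theorem 1.15]{DYZZ26} for all characters to almost all prime moduli.

\subsection*{The limit $\sigma\to1/2$}
Put $\eta=2-1/\sigma$. For large $u$, the integrand in Theorem \ref{Thm:Strip}(b) equals
$$2(4u)^{\eta-1}e^{-\eta u}\big(1+O(e^{-2u})\big).$$
Since $\int_1^\infty e^{-\eta u}u^{-1}du\sim\log(1/\eta)$ as $\eta\to0$, we obtain
$$I_g(\sigma)\geq\Big(\frac12+o(1)\Big)\log\frac1{2\sigma-1}.$$
For $g=2$, the choice $c'(v)=u/\sinh u$ replaces $4u$ by $2u$, and so replaces $1/2$ by $1$. As $\theta_2(\sigma)\geq1/4$ and $\theta_g(\sigma)\geq1/(8g)$, Theorem \ref{Thm:Strip}(c) follows.

\subsection*{Comparison with the conditional constant}
Let $h(b)$ be the entropy of $((1+b)/2,(1-b)/2)$. In \cite[(1.5) and (1.6)]{DYZZ26}, the constant $I_\sigma^+$ is defined by the first formula in \eqref{Eq:DefConst}, with $\Phi_g(t)$ replaced by $\Phi^*(t)=\max_{0\leq v\leq1}(tv-C_*(v))$. Here
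$$C_*(v)=\min\Big\{\min_{0\leq b\leq\sqrt{1-v^2}}\Big(h(b)-\frac12h\big(\sqrt{b^2+v^2}\big)\Big),\ \log2-h(\sqrt v)\Big\}.$$
The constant obtained there under GRH is $B^*(\sigma)=2^{\sigma-1}(I_\sigma^+)^\sigma/(1-\sigma)$.

Let $v>0$ and $b^2+v^2\leq1$. Take orthogonal projections $\Pi,\Pi'$ of rank one with $\tr(\Pi\Pi')=v^2/(1-b^2)$. The resonator
$$\Big(\sqrt{(1+b)/2}\;\Pi,\ \sqrt{(1-b)/2}\;\Pi'\Big)$$
has gain $v^2/\sqrt{1-b^2}$ and cost $h(b)-h(\sqrt{b^2+v^2})$. With $b=0$ and $\sqrt v$ in place of $v$, it realizes the second expression in $C_*(v)$.

For the first expression, form its direct sum, with equal weights, with the scalar resonator of gain $\sqrt{1-b^2}$ and cost $h(b)$. The result has cost $h(b)-\frac12h(\sqrt{b^2+v^2})$ and gain
$$\frac12\Big(\sqrt{1-b^2}+\frac{v^2}{\sqrt{1-b^2}}\Big)\geq v,$$
with equality only if $b^2+v^2=1$. Thus $\Phi_2\geq\Phi^*$.

Now let $0<t<1/2$. We have $\Phi^*(t)>0$, while $\log2-h(\sqrt v)\geq v/2$ and $C_*(1)=\log2$. So $\Phi^*(t)$ is attained by the first expression, at some $0<v<1$. The minimizing $b$ has $b^2+v^2<1$, because $h'(s)\to-\infty$ as $s\to1$. Hence $\Phi_2(t)>\Phi^*(t)$, and so $I_2(\sigma)>I_\sigma^+$. We conclude that
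$$B_2(\sigma)>(2\theta_2(\sigma))^{1-\sigma}B^*(\sigma).$$
The factor $(2\theta_2(\sigma))^{1-\sigma}$ equals $1$ for $\sigma\geq4/5$, and is always at least $\sigma^{1-\sigma}>1/\sqrt2$. This proves Theorem \ref{Thm:Strip}(d).\qed

\begin{thebibliography}{99}

\bibitem{AMMP19} C. Aistleitner, K. Mahatab, M. Munsch and A. Peyrot, \emph{On large values of $L(\sigma,\chi)$}, Q. J. Math. 70 (2019), 831--848.

\bibitem{AlGu26} O. Alrabiah and V. Guruswami, \emph{Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347.

\bibitem{BaYo10} S. Baier and M. P. Young, \emph{Mean values with cubic characters}, J. Number Theory 130 (2010), 879--903.

\bibitem{BoSe18} A. Bondarenko and K. Seip, \emph{Note on the resonance method for the Riemann zeta function}, in: 50 years with Hardy spaces, Oper. Theory Adv. Appl. 261, Birkh\"auser, 2018, 121--139.

\bibitem{DDLL24} P. Darbar, C. David, M. Lal\'in and A. Lumley, \emph{Asymmetric distribution of extreme values of cubic $L$-functions at $s=1$}, arXiv:2306.13626.

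\bibitem{DKMS26} P. Darbar, B. Kerr, M. Munsch and I. E. Shparlinski, \emph{Large values of $L(\sigma,\chi)$ over sets of characters with small product set}, arXiv:2604.02960.

\bibitem{DaMa25} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions}, arXiv:2406.01519.

\bibitem{DFW26} Z. Dong, B. Feng and R. Wang, \emph{On the distribution of $L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$}, arXiv:2612.34299.

\bibitem{DYZZ26} Z. Dong, Q. Yang, S. Zhao and G.-L. Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\leq1$}, arXiv:2612.28127.

\bibitem{FIMR13} J. B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013), 697--749.

\bibitem{GrSo03} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HB95} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

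\bibitem{Ju77} M. Jutila, \emph{On Linnik's constant}, Math. Scand. 41 (1977), 45--62.

\bibitem{La11} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. (2011), no. 23, 5449--5503.

\bibitem{La17} Y. Lamzouri, \emph{Large values of $L(1,\chi)$ for $k$-th order characters $\chi$ and applications to character sums}, Mathematika 63 (2017), 53--71.

\bibitem{La26} Y. Lamzouri, \emph{A note on large values of Dirichlet $L$-functions for characters of fixed order at $1/2<\sigma\leq1$}, arXiv:2606.09818.

\bibitem{Li73} E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. 11 (1973), 267--288.

\bibitem{Mo77} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. 52 (1977), 511--518.

\bibitem{Ti86} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

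\bibitem{Wa18} J. Watrous, \emph{The theory of quantum information}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
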